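\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\del}{\partial}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\cs}{cs}

\title[Smoothing actions by homologically trivial stabilization]{Smoothing $\ZZ/2$- and $\ZZ/3$-actions by Homologically Trivial Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

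\begin{document}

\begin{abstract}
We prove a Wall stabilization principle for homologically trivial stabilizations of $\ZZ/p$-actions on 4-manifolds, for $p=2$ and $p=3$. Every orientation-preserving locally linear action on a compact 4-manifold with an isolated fixed point and vanishing Kirby--Siebenmann obstruction becomes smoothable after finitely many connected sums, taken at fixed points, with the product rotation of $S^{2}\times S^{2}$. The same stabilizations remove the difference between exotic smooth actions whose free part is simply connected. The main tool is a smooth substitute for the Whitney trick in 4-orbifolds with a cone point of order $2$ or $3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Locally linear actions of $\ZZ_{p}=\ZZ/p\ZZ$ on 4-manifolds are plentiful \cite{Edm87}. Gauge theory shows that many of them are \emph{non-smoothable}, that is, not smooth in any smooth structure \cite{KL93,Kiy11}. It also shows that topologically conjugate smooth actions need not be smoothly conjugate \cite{Ue98,FSS09}. When no group acts, the corresponding phenomena disappear after connected sums with $S^{2}\times S^{2}$, apart from the Kirby--Siebenmann invariant \cite{Wal64,Gom84,FQ90}.

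Montague \cite{Mon24} compares two equivariant forms of this operation. A \emph{free} stabilization attaches $p$ copies of $S^{2}\times S^{2}$ along a free orbit. This is an ordinary stabilization of the quotient, so the classical theory applies (\cite{Mon24}, Theorem 1.5), at the price of adding two regular representations to the homology each time. A \emph{homologically trivial} stabilization attaches a single $S^{2}\times S^{2}$ at a fixed point, with the group rotating the factors. It leaves the nontrivial eigenspaces in homology unchanged.

\begin{question}[\cite{Mon24}]
\label{question}
Does a locally linear action with vanishing Kirby--Siebenmann obstruction become smoothable after finitely many homologically trivial stabilizations?
\end{question}

Earlier work points to a negative answer. Konno--Miyazawa--Taniguchi \cite{KMT21} and Baraglia--Hekmati (\cite{BH24}, Proposition 5.9) found involutions which stay non-smoothable under any number of sums with a certain homologically trivial involution of $S^{2}\times S^{2}$. The latter authors raise the possibility that another involution of $S^{2}\times S^{2}$ behaves differently. For $p\geq5$ a negative answer is stated in (\cite{Mon24}, Theorem 1.6), but the obstruction used there is incompatible with the circle actions on Gompf nuclei given in \cite{KLMM24}; see Section \ref{subsec:larger_primes}.

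In this article we show that for $p=2$ and $p=3$ the answer is positive as soon as there is an isolated fixed point. Unless stated otherwise $p\in\{2,3\}$, $G=\langle g\rangle=\ZZ_{p}$ and $\zeta=e^{2\pi i/p}$. Manifolds are connected and oriented, and actions preserve orientation and are free on the boundary. Let
\[S=\PP^{1}\times\PP^{1},\qquad g(z,w)=(\zeta z,\zeta w).\]
An isolated fixed point of an action on $X$ has a chart, possibly orientation-reversing, in which $g$ is multiplication by $\zeta$ on $\CC^{2}$. The homologically trivial stabilization at such a point is the equivariant connected sum $X\#S$. We write $X\#mS$ for the $m$-fold iterate.

For compact $X$, choose a closed invariant tubular neighborhood $\nu$ of the fixed set $X^{G}$ (see Section \ref{subsec:proof}). Let $\ks(X,G)\in\ZZ_{2}$ be the Kirby--Siebenmann invariant of the compact manifold $(X\setminus\operatorname{int}\nu)/G$. For $p=3$ it equals $\ks(X)$, because the covering has odd degree.

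\begin{theorem}
\label{theorem:existence}
Let $G=\ZZ_{2}$ or $\ZZ_{3}$ act locally linearly on a compact topological 4-manifold $X$, with at least one isolated fixed point. If $\ks(X,G)=0$, then for some $m\geq0$ the action on $X\#mS$ is smoothable.
\end{theorem}

Some comments on the statement:
\begin{itemize}
\item The fundamental group of $X$ is arbitrary, and $X^{G}$ may contain surfaces. Spin manifolds remain spin.
\item Every gauge-theoretic obstruction to smoothing such an action is destroyed by enlarging the \emph{invariant} part of the homology alone.
\item The isolated fixed point is needed. A stabilization along a fixed surface never makes a non-smoothable action smoothable, for any $p$ (Proposition \ref{prop:surfaces}).
\item Our method does not decide Question \ref{question} at isolated fixed points for $p\geq5$.
\end{itemize}

The theorem gives a stable answer, for $p=3$, to the smoothing half of the extension problem (\cite{Mon24}, Question 1.1).

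\begin{corollary}
\label{cor:extension}
Let $X$ be a compact simply connected smooth 4-manifold, and let $\sigma$ be a smooth free $\ZZ_{3}$-action on $\del X$, which may be empty. Suppose that $\sigma$ extends to a locally linear action with an isolated fixed point. Then for some $m$ it extends to a smooth action on $X\#m(S^{2}\times S^{2})$, with the standard smooth structure, which is topologically conjugate to $X\#mS$.
\end{corollary}

\begin{corollary}
\label{cor:nonfree}
Every non-free locally linear $\ZZ_{2}$- or $\ZZ_{3}$-action on a compact 4-manifold with $\ks(X,G)=0$ becomes smoothable after an equivariant connected sum with a smooth homologically trivial action on $\CC P^{2}\#m(S^{2}\times S^{2})$, for some $m$.
\end{corollary}

We also prove the matching uniqueness theorem. Its hypothesis on the fundamental group holds for all pseudofree actions on simply connected manifolds.

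\begin{theorem}
\label{theorem:uniqueness}
Let $G=\ZZ_{2}$ or $\ZZ_{3}$ act smoothly on compact 4-manifolds $X_{0}$ and $X_{1}$. Suppose that $X_{0}$ has an isolated fixed point, that $X_{0}\setminus X_{0}^{G}$ is simply connected, and that there is an equivariant homeomorphism $X_{0}\to X_{1}$ which is a diffeomorphism near $X_{0}^{G}\cup\del X_{0}$. Then for some $m$ the stabilizations $X_{0}\#mS$ and $X_{1}\#mS$, formed at corresponding points, are equivariantly diffeomorphic.
\end{theorem}

The proofs start from the fact that in $S/G$ the two sphere factors meet in $p$ points. Summing with $S/G$ along a circle lets us trade one or two intersection points of a pair of surfaces for the remaining $p-1$ or $p-2$. For $p=2$ this is a Whitney trick. For $p=3$ it turns algebraically dual spheres into geometrically dual ones. Embedding a sphere when $p=3$ takes a second idea, which uses tangencies. Surgery on orbits goes back at least to Pao \cite{Pao78}, and we freely use Norman's trick \cite{Nor69} of removing intersections by tubing into a dual sphere.

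\subsection{Organization}
Section \ref{sec:surgery} describes stabilization as surgery on a circle in the quotient. Section \ref{sec:exchange} develops the moves on intersection points. Theorem \ref{theorem:uniqueness} is proved in Section \ref{sec:uniqueness}, and Theorem \ref{theorem:existence} and its corollaries in Section \ref{sec:existence}. Section \ref{sec:limits} treats fixed surfaces and discusses larger primes.

\section{Stabilization as Surgery on a Circle}
\label{sec:surgery}

Everything in Sections \ref{sec:surgery} and \ref{sec:exchange} is smooth, and the ambient manifolds need not be compact.

\subsection{Background}
Let $X$ be a $G$-manifold with a chosen isolated fixed point $o$ and a linear chart at $o$. Put $Y=X/G$ and $Y^{*}=(X\setminus X^{G})/G$. We call $Y$ \emph{admissible} if $X\setminus X^{G}$ is simply connected. The covering then defines an isomorphism $\chi:\pi_{1}(Y^{*})\to\langle\zeta\rangle$, the \emph{holonomy}. A loop is \emph{essential} if its holonomy is not $1$.

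Let $H(Y)=H_{2}(Y^{*};\CC_{\chi})$, with its hermitian intersection form $\lambda$, taken linear in the first variable. Spheres in $Y^{*}$ are oriented, generically immersed, and equipped with lifts to $X$, so they have classes in $H(Y)$. A point $x\in A\cap B$ has a sign $\varepsilon=\pm1$ and a \emph{label} $\zeta^{j}$, where the lift of $A$ meets the $g^{j}$-translate of the lift of $B$ over $x$. Its \emph{weight} is $w(x)=\varepsilon\zeta^{j}$. A double point of $A$ has a label and a weight once its two sheets are ordered, and reversing the order conjugates them. With $e(A)$ the normal Euler number,
\begin{equation}
\label{eq:lambda}
\lambda(A,B)=\sum_{x\in A\cap B}w(x),\qquad\lambda(A,A)=e(A)+\sum_{x}\big(w(x)+\ol{w(x)}\big),
\end{equation}
where the second sum runs over double points. The ordinary intersection number $A\cdot B$ in $Y^{*}$ is congruent to $\lambda(A,B)$ modulo $1-\zeta$. By a \emph{unit} we mean one of the numbers $\pm\zeta^{j}$.

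\subsection{Standard Tubes}
Let $Z=(D^{2}\times\PP^{1})/G$ be the part of $\wh{S}:=S/G$ where $|z|\le1$. We identify $\del Z$ with $S^{1}\times S^{2}$ by $[z,w]\mapsto(z^{p},w/z)$. The reflection $z\mapsto1/\bar{z}$ shows that $\wh{S}$ is the double of $Z$.

A \emph{tube} in an admissible $Y$ is an embedding $c:S^{1}\times D^{3}\to\operatorname{int}Y^{*}$ with essential core. Let $Y(c)$ be obtained by replacing its image with $Z$. The group $\pi_{1}(Z^{*})\cong\ZZ_{p}$ is generated by the circle factor of $\del Z$. So $\chi$ extends uniquely, and $Y(c)$ is again an admissible quotient.

The symmetries $(z,w)\mapsto(\bar{z},\bar{w})$ and $(z,w)\mapsto(z,1/\bar{w})$ of $Z$ restrict to maps of $S^{1}\times S^{2}$ which extend linearly over $S^{1}\times D^{3}$. Let $R$ be the group of order four generated by these extensions. Then $Y(c\circ r)\cong Y(c)$ for $r\in R$, and $R$ reverses the orientations of the core and of the tube independently.

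For the scalar circle action, $S^{4}=\CC^{2}\cup\{\infty\}$ is the union of a tubular neighborhood of an orbit and a copy of $D^{2}\times\PP^{1}$. Dividing by $G$ gives
\begin{equation}
\label{eq:S4}
S^{4}/G=(S^{1}\times D^{3})\cup Z.
\end{equation}
The first piece is a tube $c_{0}$ in $\CC^{2}/G$, equivariant for the circle $S^{1}/G$. After scaling, we regard $c_{0}$ as a tube in $Y$ lying as close to $o$ as we like.

\begin{definition}
A tube is \emph{standard} if it is ambient isotopic in $Y^{*}$ to $c_{0}\circ r$ for some $r\in R$. Passing from $Y$ to $Y(c)$, with $c$ standard, is called a \emph{stabilization} of $Y$.
\end{definition}

\begin{lemma}
\label{lemma:tubes}
Let $c$ be a tube in an admissible $Y=X/G$.
\begin{enumerate}
\item If $c$ is standard, then $Y(c)$ is the quotient of $X\#S$.
\item The tube $c$ is standard if and only if the loop of frames along its core is freely homotopic, in the frame bundle of $Y^{*}$, to that of some $c_{0}\circ r$.
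\item If $c$ is not standard, it becomes so when its framing is changed by the generator of $\pi_{1}SO(3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:S4}, surgery on $c_{0}$ turns $S^{4}/G$ into the double of $Z$. It therefore replaces a ball about $o$ by the complement in $S$ of a ball about a fixed point. This proves (1).

A homotopy between embedded circles in a 4-manifold can be perturbed to an isotopy. Also, $\pi_{1}SO(3)\to\pi_{1}SO(4)$ is an isomorphism of groups of order two. With uniqueness of tubular neighborhoods, these facts give (2). They give (3) as well: since $p\le3$, every essential loop is homotopic to the core of $c_{0}$ or to its reverse.
\end{proof}

The spaces $S^{1}\times D^{3}$, $S^{1}\times S^{2}$ and $Z^{*}$ have no homology with coefficients in $\CC_{\chi}$, because on their covers $G$ acts as part of a circle. Mayer--Vietoris therefore gives a natural isometry $H(Y)\cong H(Y(c))$, under which cycles that agree outside the tube correspond. We use it without further mention. It is unaffected by moving $c$ through an ambient isotopy, so all stabilizations may be regarded as taking place near $o$.

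\begin{lemma}
\label{lemma:circle_sum}
Let $c$ and $c'$ be standard tubes in $Y$ and $\wh{S}$, where $\wh{S}$ is based at $(0,0)$. Remove their interiors and glue the new boundaries by $c\circ(c')^{-1}$. The result is obtained from $Y$ by two stabilizations, along tubes inside $c$.
\end{lemma}

\begin{proof}
Write $\wh{S}=Z\cup(S^{1}\times S^{2}\times[0,1])\cup Z$. The circle $S^{1}/G$ acts freely on $\wh{S}^{*}$ with connected orbit space, and it rotates the first factor of the middle piece. A tube $S^{1}\times(\text{ball})$ in the middle piece is equivariant, so it is isotopic to $c_{0}$ up to $R$. After composing $c$ and $c'$ with one element of $R$, we may thus assume that $c'$ is this tube.

Its complement in the middle piece is the product of $S^{1}$ with a three-times punctured $S^{3}$. That is, it is $S^{1}\times(D^{3}\setminus\operatorname{int}(D_{1}\cup D_{2}))$ for two disjoint balls $D_{i}$. The gluing therefore replaces the tubes $c(S^{1}\times D_{i})$ by copies of $Z$. Each of them is isotopic to $c$ up to $R$, and by general position the isotopy of either one to a model tube can be chosen to miss the other.
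\end{proof}

\section{Exchanging Intersection Points}
\label{sec:exchange}

We first describe a general cut-and-paste operation on surfaces. We then apply it to spheres in Section \ref{subsec:spheres} and to annuli in Section \ref{subsec:annuli}.

\subsection{The Exchange}
Consider an oriented immersed surface whose only singularities are transverse double points and \emph{tacnodes}, the latter modeled on $\{y=0\}\cup\{y=x^{2}\}\subset\CC^{2}$. An \emph{adapted loop} is an embedded loop made of at least one vertex and of edges. The vertices lie at singular points. The interior of each edge either lies in the nonsingular part of the surface or misses the surface.

\begin{lemma}
\label{lemma:exchange}
Let $Y$ be admissible, and let $\Sigma_{0}\subset\wh{S}^{*}$ and $\Sigma\subset Y^{*}$ be such surfaces, with essential adapted loops $\gamma_{0}$ and $\gamma$. Suppose given an identification $\gamma_{0}\to\gamma$ which respects vertices and the two types of edges. Suppose that near each vertex it extends to a local diffeomorphism carrying $\Sigma_{0}$ to $\Sigma$ with their orientations, and that these local diffeomorphisms all have the same degree $\varepsilon=\pm1$.

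Then it extends to a diffeomorphism $j:(V_{0},\Sigma_{0}\cap V_{0})\to(V,\Sigma\cap V)$ of thin regular neighborhoods, of the form $c\circ(c')^{-1}$ for standard tubes $c'$ and $c$.
\end{lemma}

\begin{proof}
Build $V_{0}$ and $V$ from small balls about the vertices and thin 1-handles along the edges. We are given $j$ on the balls. Along an edge in the surface, the normal bundle is the sum of an oriented line tangent to the surface and the oriented normal plane of the surface. Along any other edge it is an oriented 3-plane bundle. After multiplying the orientation of $\wh{S}$ by $\varepsilon$, the given identifications at both ends of each edge respect these orientations. The structure groups are connected, so $j$ extends over the 1-handles.

By Lemma \ref{lemma:tubes}(3), we can parametrize $V_{0}$ by a standard tube $c'$. We are free to change $j$ along one edge by a full rotation of a plane, namely the normal plane of the surface if the edge lies in it. This changes the framing of $j\circ c'$ by the generator of $\pi_{1}SO(3)$. So we can make $c=j\circ c'$ standard too.
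\end{proof}

The \emph{exchange} along $\gamma$ with model $(\Sigma_{0},\gamma_{0})$ replaces $(Y,\Sigma)$ by
\[(Y\setminus\operatorname{int}V,\ \Sigma\setminus\operatorname{int}V)\cup_{j}(\wh{S}\setminus\operatorname{int}V_{0},\ \Sigma_{0}\setminus\operatorname{int}V_{0}).\]
By Lemma \ref{lemma:circle_sum}, the ambient space is stabilized twice. The new piece carries $-\varepsilon$ times the complex orientation, and $\Sigma_{0}$ enters with its orientation reversed. The singular points on $\gamma$ disappear, and those of $\Sigma_{0}$ off $\gamma_{0}$ appear. Relative Euler numbers add, so the normal Euler number changes by $-\varepsilon\,e(\Sigma_{0})$.

In each application we choose $\gamma$ to miss all other surfaces under discussion, which are then unaffected. We keep the same names for the modified objects.

\subsection{Spheres}
\label{subsec:spheres}
Let $P$ be either the set of intersection points of two spheres $A,B\subset Y^{*}$, or the set of double points of one sphere $A$, with the sheets ordered at each. In the first case we call the sheet in $A$ the first sheet.

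\begin{lemma}
\label{lemma:moves}
Each of the following changes of $P$ is realized by an exchange.
\begin{enumerate}
\item \emph{(Splitting.)} Replace one point by $p-1$ points of the opposite sign, carrying the other $p-1$ labels.
\item \emph{(Merging.)} Replace two points with the same sign and different labels by $p-2$ points of the opposite sign, carrying the other $p-2$ labels.
\end{enumerate}
The surfaces remain spheres, with the same Euler numbers and classes in $H(Y)$. The sum of the weights in $P$ is preserved, and no other intersections are created or changed.
\end{lemma}

\begin{proof}
Let $F,F'\subset\wh{S}^{*}$ be the images of $\{1\}\times\PP^{1}$ and $\PP^{1}\times\{1\}$. These are embedded spheres with trivial normal bundles. They meet positively in the $p$ points $x_{i}=[1,\zeta^{i}]$, and each label occurs once. We take $\Sigma_{0}=F\cup F'$, and match $F$ with first sheets and $F'$ with second sheets.

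For (1), let $\gamma_{0}(t)=[e^{it},e^{it}]$ for $0\le t\le2\pi/p$. This loop is essential and meets $\Sigma_{0}$ only at $x_{0}$. Match a neighborhood of $x_{0}$ with one of the given point. Then complete the image of the germ of $\gamma_{0}$ to an essential loop $\gamma$ which otherwise misses the spheres.

For (2), let $\gamma_{0}$ run from $x_{0}$ to $x_{1}$ in $F$ and return in $F'$. Let $\gamma$ consist of two disjoint arcs in the source spheres, one joining the first sheets at the given points and one joining the second sheets. The holonomy of each loop is a ratio of two different labels, so both are essential. The charts at the two vertices have the same degree because the given points have the same sign.

In both cases Lemma \ref{lemma:exchange} applies, with $\varepsilon$ the sign of the given points. The exchange replaces two discs in the source by the discs $F\setminus\operatorname{int}V_{0}$ and $F'\setminus\operatorname{int}V_{0}$. The new points are the unused $x_{i}$, with sign $-\varepsilon$. Choose the generator of the deck group of the model so that the holonomies agree, and the lifts of $F$ and $F'$ so that they agree over $V$ with the given lifts. The used $x_{i}$ then have the given labels, so the unused ones have the others. The sum of the weights is preserved because the $p$th roots of unity sum to zero.
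\end{proof}

\begin{proposition}
\label{prop:reduction}
Let $s$ be the sum of the weights in $P$. If $s$ is a unit, then splitting and merging reduce $P$ to one point. If $p=2$ and $s=0$, they reduce $P$ to the empty set.
\end{proposition}

\begin{proof}
Let $p=2$. Splitting reverses the sign of a point and keeps its weight. Two points of opposite weights can thus be given the same sign. Their labels then differ, and merging removes both. This proves both claims for $p=2$.

Let $p=3$ and $|P|\geq2$. It suffices to decrease $|P|$. Merging does so, so suppose no two points can be merged. Then all positive points have one weight $u$, and all negative points have one weight $v$. If only one sign occurs, then $|s|>1$. If both occur and $v\neq-u$, the angle between $u$ and $v$ is $\pi/3$, and again $|s|>1$. Hence both signs occur, $v=-u$, and their multiplicities differ by one.

So $P$ contains three points with weights $t,t,-t$ for some unit $t$. Split the last into points of weights $\zeta t$ and $\zeta^{2}t$, and merge each of these with one of the first two. Three points have been replaced by two.
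\end{proof}

\subsection{Annuli}
\label{subsec:annuli}
Let $\Lambda\subset Y^{*}$ be a generically immersed annulus, embedded near its boundary and normally framed along it. Its \emph{self-intersection number} $\Lambda^{2}$ is the relative normal Euler number plus twice the signed count of double points.

\begin{proposition}
\label{prop:annulus}
Let $p=3$, and suppose that the core of $\Lambda$ is essential. Then exchanges in the interior of $\Lambda$ turn it into an embedded annulus with the same self-intersection number.
\end{proposition}

\begin{proof}
We construct two models. The first converts a double point into a tacnode, and the second removes a tacnode.

\emph{First model.} Start with the three spheres $\PP^{1}\times\{\zeta^{i}\}\subset S$. Let $v$ be the M\"obius coordinate on the second factor which takes the values $1,-1,\infty$ at $1,\zeta,\zeta^{2}$. Let $D$ be a small disc about $z=1$. Choose a smooth function $h:D\to\CC$ which equals $1$ near $\del D$, equals $z-1$ near $z=1$, and has exactly one other zero, which is nondegenerate and negative. Over $D$, replace the two sheets $v=\pm1$ by the embedded annulus $\{v^{2}=h(z)\}$. Make the translated changes over $\zeta D$ and $\zeta^{2}D$.

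The three spheres are now joined cyclically into an embedded $G$-invariant torus which misses the fixed points. Its quotient is an embedded torus $\Theta\subset\wh{S}^{*}$ with nontrivial holonomy. It is homologous to $F'$, so $e(\Theta)=0$. The sphere $F$ meets $\Theta$ in exactly two points: transversely at $v=\infty$, and in a holomorphic tacnode at $v=0$. The model is $\Theta\cup F$, with $\gamma_{0}$ an essential simple closed curve on $\Theta$ which passes through the transverse point and misses the tacnode.

\emph{Second model.} Let $C\subset S$ be the smooth rational curve $2zw+z+w+2=0$. It misses the fixed points, and $C\cdot C=2$. Suppose that $(z,w)$ and $g(z,w)$ both lie on $C$. Neither coordinate is then infinite, and $2zwt^{2}+(z+w)t+2$ has the roots $t=1,\zeta$. This gives $zw=\zeta^{2}$ and $z+w=2\zeta$, so $z=w=\zeta$. Thus $C$ and $g^{-1}C$ meet at a single point, with multiplicity two. The image $\wh{C}\subset\wh{S}^{*}$ is an immersed sphere with $e(\wh{C})=2$ whose only singularity is a holomorphic tacnode. An arc in $C$ from $(\zeta,\zeta)$ to $(\zeta^{2},\zeta^{2})$ gives an essential adapted loop.

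Now let $x$ be a double point of $\Lambda$, of sign $\varepsilon$. Choose a core circle of the source annulus through one preimage of $x$ and no other preimage of a double point, and exchange along it using the first model. In the source, an annular neighborhood of the circle is replaced by the annulus $\Theta\setminus\operatorname{int}V_{0}$. A disc about the other preimage of $x$ is replaced by the disc $F\setminus\operatorname{int}V_{0}$. So we obtain an annulus with the same Euler number, in which $x$ has been replaced by a tacnode.

Join the two preimages of the tacnode by an embedded arc. Twisting the arc about a core circle that separates its endpoints multiplies the holonomy by $\zeta^{\pm1}$, so we may assume that it gives an essential loop. Any two holomorphic tacnodes are locally biholomorphic. We can therefore exchange along this loop using the second model, with $\wh{C}$ suitably oriented. The tacnode lies in a piece carrying $-\varepsilon$ times the complex orientation, so the chart has degree $-\varepsilon$. This exchange replaces a disc by a disc, removes the tacnode, and changes the Euler number by $2\varepsilon$.

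Altogether $x$ has been removed, no singularity has been added, and $\Lambda^{2}$ is unchanged. We repeat this for each double point.
\end{proof}

\section{Stable Uniqueness}
\label{sec:uniqueness}

Let $M$ be admissible. A \emph{system} in $M$ consists of $k$ disjoint pairs $(A_{i},A_{i}^{*})$ of embedded spheres in $M^{*}$ with trivial normal bundles, the two spheres of each pair meeting transversely in one point. It determines a splitting $M=M_{A}\#k(S^{2}\times S^{2})$. One obtains $M_{A}$ by surgery on the $A_{i}$, and equally by surgery on the $A_{i}^{*}$.

\begin{proposition}
\label{prop:cancellation}
Let $(A_{i},A_{i}^{*})$ and $(B_{i},B_{i}^{*})$, $1\le i\le k$, be systems in $M$ with $\lambda(A_{i},B_{j})=\delta_{ij}$. Then $M_{A}$ and $M_{B}$ become diffeomorphic after the same finite number of stabilizations, by a diffeomorphism preserving holonomy.
\end{proposition}

\begin{proof}
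We use induction on $k$, the case $k=0$ being trivial. Put the spheres in general position, and apply Proposition \ref{prop:reduction} to $A_{k}\cap B_{k}$. Each exchange leaves us with two systems.

The tube of an exchange misses the $A_{i}^{*}$, so it can be regarded as a tube in $M_{A}$. The inclusions of $M^{*}\setminus\bigcup A_{i}^{*}$ into $M^{*}$ and into $M_{A}^{*}$ induce isomorphisms on fundamental groups of frame bundles, because $S^{2}\times S^{2}$ is simply connected and spin. By Lemma \ref{lemma:tubes}(2), the tube is standard in $M_{A}$. Computing $M_{A}$ by surgery on the $A_{i}^{*}$, we see that the exchange stabilizes $M_{A}$ twice. The same holds for $M_{B}$. We may therefore assume that $A_{k}\cap B_{k}$ is one point.

For $i<k$, remove the intersections of $A_{i}$ and $A_{i}^{*}$ with $B_{k}$ by tubing them into parallel copies of $A_{k}$, along disjoint arcs in $B_{k}$. This gives a system of $k-1$ pairs disjoint from $A_{k}\cup B_{k}$. After surgery on $A_{k}$ the parallel copies bound disjoint 3-balls, so there the new system is isotopic to the old one. The class of $A_{i}$ is unchanged, because $\lambda(A_{i},B_{k})=0$. Treat $B_{i}$ and $B_{i}^{*}$ in the same way, using parallel copies of $B_{k}$.

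The pair $(A_{k},B_{k})$ splits $M$ as $M'\#(S^{2}\times S^{2})$, and surgery on either sphere gives $M'$. We now have two systems of $k-1$ pairs in $M'$ which satisfy the hypothesis and yield $M_{A}$ and $M_{B}$. This completes the induction.
\end{proof}

We need two facts about the Casson--Sullivan invariant $\cs(f)\in H^{3}(W_{0},\del W_{0};\ZZ_{2})$ of a homeomorphism $f:W_{0}\to W_{1}$ of compact smooth 4-manifolds which is a diffeomorphism on the boundary.
\begin{enumerate}
\item[(CS1)] If $\cs(f)=0$, then for some $k$ the map $f\#\mathrm{id}$ on $W_{0}\#k(S^{2}\times S^{2})$ is pseudo-isotopic, and hence homotopic, relative to the boundary to a diffeomorphism (\cite{FQ90}, Section 8.6; see also \cite{Gal24}).
\item[(CS2)] If $\pi_{1}(W_{0})$ is finite cyclic, every class is $\cs(\varphi)$ for a self-homeomorphism $\varphi$ of $W_{0}$ relative to the boundary (\cite{Gal24}, Theorem 1.7). Moreover $\cs(f\circ\varphi)=\cs(\varphi)+\varphi^{*}\cs(f)$.
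\end{enumerate}

\begin{proof}[Proof of Theorem \ref{theorem:uniqueness}]
Remove corresponding small open tubular neighborhoods of the singular sets from $Y_{i}=X_{i}/G$. We get a homeomorphism $f:W_{0}\to W_{1}$ of compact smooth manifolds with fundamental group $G$, smooth near the boundary. Its Casson--Sullivan invariant lies in a group isomorphic to $H_{1}(W_{0};\ZZ_{2})$. This group vanishes for $p=3$. For $p=2$ it is $\ZZ_{2}$, and by (CS2) we may assume $\cs(f)=0$.

By (CS1) there is a diffeomorphism
\[\Phi:Y_{0}\#k(S^{2}\times S^{2})\to M:=Y_{1}\#k(S^{2}\times S^{2})\]
whose restriction to $W_{0}\#k(S^{2}\times S^{2})$ is homotopic to $f\#\mathrm{id}$. Let $(A_{i},A_{i}^{*})$ be the images of the first and second factors of the summands on the left. Let $(B_{i},B_{i}^{*})$ be the second and first factors of the summands on the right. For suitable lifts, $\lambda(A_{i},B_{j})=\delta_{ij}$. Since $M_{A}\cong Y_{0}$ and $M_{B}\cong Y_{1}$, the theorem follows from Proposition \ref{prop:cancellation} and Lemma \ref{lemma:tubes}(1).
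\end{proof}

\section{Stable Smoothing}
\label{sec:existence}

To prove Theorem \ref{theorem:existence}, we smooth the action using free stabilizations and then undo them one at a time. Undoing one requires a smoothly embedded sphere, which we construct in Section \ref{subsec:embedded}.

\subsection{Finding an Embedded Sphere}
\label{subsec:embedded}
Let $U$ be the orbifold $(\CC^{2}/G)\#(S^{2}\times S^{2})$, with an \emph{arbitrary} smooth structure that is standard near the cone point $o$. It is admissible. Let $a,b\in H(U)$ be the classes of the two factors, so that
\[\lambda(a,a)=\lambda(b,b)=0,\qquad\lambda(a,b)=1.\]
Every $\ZZ[\zeta]$-combination of $a$ and $b$ is represented by a smoothly immersed sphere.

The universal cover of $U^{*}$ is spin, and it stays so under stabilization. Hence every sphere has even normal Euler number and even self-intersection number. In particular, its Euler number can be made zero by adding local kinks. A \emph{dual} of a sphere is an immersed sphere meeting it transversely in exactly one point.

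\begin{proposition}
\label{prop:sphere}
After finitely many stabilizations, $U^{*}$ contains a smoothly embedded sphere $B$ which has trivial normal bundle, has a dual, and represents a unit multiple of $a$ or of $b$.
\end{proposition}

\begin{proof}
It is enough to find an embedded sphere in such a class. Its normal bundle is then trivial by \eqref{eq:lambda}. We obtain a dual by applying Proposition \ref{prop:reduction} to its intersections with a sphere in the other class.

For $p=2$, represent $b$ by a sphere with Euler number zero. By \eqref{eq:lambda}, the weights of its double points sum to zero, and Proposition \ref{prop:reduction} removes them all.

For $p=3$ we construct two spheres with one double point each, and cancel these double points against each other along an annulus.

\smallskip\noindent\emph{Step 1: two nodal spheres.}
Put $e_{+}=a+\zeta b$ and $e_{-}=a-\bar{\zeta}b$. Then
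\[\lambda(e_{+},e_{+})=-1,\qquad\lambda(e_{-},e_{-})=1,\qquad\lambda(e_{+},e_{-})=0.\]
Represent $e_{+}$ by a sphere $E_{+}$ with Euler number zero. The sum $s$ of the weights of its double points satisfies $s+\bar{s}=-1$. Real weights contribute $\pm2$ to $s+\bar{s}$ and non-real weights contribute $\pm1$, so the number of non-real weights is odd. Order the sheets so that their imaginary parts alternate in sign. Then $s=\zeta^{\pm1}$. By Proposition \ref{prop:reduction} we may assume that $E_{+}$ has a single double point. Its weight is $s$, so it is positive and its double point loop is essential. Applying the same proposition to the intersections of $E_{+}$ with a push-off gives a dual $D_{+}$ in the class $e_{+}$.

Represent $e_{-}$ by a sphere $E_{-}$, and make it disjoint from $E_{+}$ by tubing into push-offs of $D_{+}$. Its class is unchanged, since $\lambda(e_{-},e_{+})=0$. The preceding argument, with $s+\bar{s}=1$, leaves $E_{-}$ with a single double point, which is negative and has an essential loop. It also gives a dual $D_{-}$ in the class $e_{-}$ which misses $E_{+}$. Finally, tube $D_{+}$ into push-offs of $D_{-}$ to make it miss $E_{-}$. Again its class is unchanged.

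The punctured duals kill both meridians, so $\pi_{1}(U^{*}\setminus(E_{+}\cup E_{-}))\cong G$. Reducing $\lambda$ modulo $1-\zeta$ gives
\begin{equation}
\label{eq:duals}
D_{+}\cdot D_{+}\equiv-1,\qquad D_{-}\cdot D_{-}\equiv1,\qquad D_{+}\cdot D_{-}\equiv0\pmod{3}.
\end{equation}

\smallskip\noindent\emph{Step 2: an annulus between the double point loops.}
Let $V_{\pm}$ be thin regular neighborhoods of the double point loops, missing $D_{+}\cup D_{-}$. Orient the loops so that they have the same holonomy. The first paragraph of the proof of Lemma \ref{lemma:exchange} gives parametrizations
\[\phi_{\pm}:(S^{1}\times D^{3},\Delta)\to(V_{\pm},E_{\pm}\cap V_{\pm})\]
by a common pair, where $\Delta$ is an immersed disc. They induce opposite orientations on $S^{1}\times D^{3}$, because the double points have opposite signs.

The projection of the knot $K=\del\Delta$ to $S^{2}$ is not onto. So we can write $S^{2}=D'\cup D''$ as a union of two complementary discs, with $K\subset S^{1}\times\operatorname{int}D''$. Let $\ell_{\pm}$ be the core of $\phi_{\pm}(S^{1}\times D')$, framed by this product structure. The two cores have the same holonomy. By Step 1, they cobound a generically immersed annulus $\Lambda$ which misses $E_{+}\cup E_{-}$ and meets $V_{\pm}$ only in $\ell_{\pm}$. The two boundary framings orient the normal bundle of $\Lambda$ consistently, because $\phi_{+}$ and $\phi_{-}$ induce opposite orientations.

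\smallskip\noindent\emph{Step 3: arranging $\Lambda^{2}=0$.}
Let $\rho$ be the self-diffeomorphism of $(S^{1}\times D^{3},\Delta)$ which rotates the normal planes of $\Delta$ once along a segment of the loop. Replace $\phi_{\pm}$ by $\phi_{\pm}\circ\rho^{k_{\pm}}$, with $k_{\pm}\geq0$. The annulus follows by boundary twisting (\cite{FQ90}, Section 1.3). Each twist changes its Euler number by $\pm1$ and creates one intersection with $E_{\pm}$. Remove these intersections by tubing into push-offs of $D_{\pm}$. For suitable orientations of $D_{\pm}$, the new annulus has self-intersection number
\[Q(k_{+},k_{-})=\Lambda^{2}+\alpha_{+}k_{+}+\alpha_{-}k_{-}+(k_{+}D_{+}+k_{-}D_{-})^{2}.\]
Each $\alpha_{\pm}$ is odd, since it differs from $2\Lambda\cdot D_{\pm}$ by $1$ or $-1$.

Modulo $2$ we have $Q\equiv\Lambda^{2}+k_{+}+k_{-}$. Modulo $3$, completing squares and using \eqref{eq:duals} shows that $Q$ is a constant plus $(k_{-}+\beta_{-})^{2}-(k_{+}+\beta_{+})^{2}$, for some $\beta_{\pm}$. Both expressions take every value. So we may assume that $6$ divides $\Lambda^{2}$.

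Stabilize once more, near $o$ and away from all the surfaces. The new summand contains copies of the spheres $F$ and $F'$, with $F\cdot F=F'\cdot F'=0$ and $F\cdot F'=\pm3$. Tubing $\Lambda$ into $F$ and into $|n|$ suitably oriented copies of $F'$ changes $\Lambda^{2}$ by $6n$. Hence we may assume $\Lambda^{2}=0$.

\smallskip\noindent\emph{Step 4: cancelling the double points.}
By Proposition \ref{prop:annulus} we can make $\Lambda$ embedded, keeping $\Lambda^{2}=0$. Its boundary framings then extend. Thus $\Lambda$ thickens to a copy of $S^{1}\times D'\times[0,1]$ which misses $E_{+}\cup E_{-}$ and is attached to $V_{\pm}$ by $\phi_{\pm}$. We obtain
\[V:=V_{+}\cup(S^{1}\times D'\times[0,1])\cup V_{-}\cong S^{1}\times D''\times[0,1],\]
and $E_{+}\cup E_{-}$ meets $\del V$ in $K\times\{0,1\}$. Replace the two immersed discs $E_{\pm}\cap V$ by the annulus $K\times[0,1]$. The result is an embedded sphere $B$.

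Since $V$ has no homology with coefficients in $\CC_{\chi}$, the class of $B$ is $e_{+}+ue_{-}$ for a unit $u$. We may alter the product structure on $V$ by rotating the $S^{1}$ factor once along $[0,1]$, and this multiplies $u$ by $\zeta^{\pm1}$. So we can arrange $u=-1$ or $u=\zeta^{2}$. The corresponding classes are
\[e_{+}-e_{-}=-b,\qquad e_{+}+\zeta^{2}e_{-}=-\zeta a.\qedhere\]
\end{proof}

\subsection{Removing Free Stabilizations}
\label{subsec:proof}
We use three results of Freedman and Quinn \cite{FQ90}.
\begin{enumerate}
\item[(T1)] A compact 5-dimensional topological $s$-cobordism with finite fundamental group, which is a product along the boundary, is a product extending that one (Theorem 7.1A).
\item[(T2)] A compact 4-manifold with vanishing Kirby--Siebenmann invariant has, after finitely many connected sums with $S^{2}\times S^{2}$, a smooth structure extending a given one on its boundary (Section 8.6).
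\item[(T3)] A locally flat surface in a 4-manifold has a normal vector bundle, unique up to ambient isotopy (Section 9.3).
\end{enumerate}
Fix a linear chart at an isolated fixed point $o$ of a locally linear action. In this subsection, a \emph{smoothing} is a smooth structure which makes the action smooth and agrees with this chart near $o$.

\begin{proposition}
\label{prop:trade}
If the free stabilization of $X$ has a smoothing, then so does $X\#mS$ for some $m$.
\end{proposition}

\begin{proof}
Let $Y=X/G$. By a homeomorphism which is the identity near the singular set, we may place the summand of $Y\#(S^{2}\times S^{2})$ inside the chart at $o$. The chart together with this summand is an open set $U$, and the induced smooth structure is as in Section \ref{subsec:embedded}.

Apply Proposition \ref{prop:sphere}. The stabilizations can be moved into the neighborhood of $o$ where the smooth structure is standard. So the stabilized $U$ is topologically $U_{0}\#(S^{2}\times S^{2})$, where $U_{0}$ is a stabilization of $\CC^{2}/G$. Let $A$ and $A^{*}$ be the two factors of the summand, named so that $\lambda(A,B)$ is a unit. They are smooth in the standard structure, whereas $B$ is smooth in the given one.

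The kernel of $\ZZ[G]\to\ZZ[\zeta]$ consists of the integer multiples of $N=1+g+\dots+g^{p-1}$. Hence the homological intersection number of $A$ and $B$ over $\ZZ[G]$ is $\pm g^{j}+nN$, for some $n\in\ZZ$. Stabilize once more near $o$. The spheres $F$ and $F'$ in the new summand miss $A$ and $B$, and their intersection number over $\ZZ[G]$ is $\pm N$. Tube $B$ to $F'$ in the given smooth structure, avoiding the dual of $B$. Tube $A$ to $|n|$ suitably oriented parallel copies of $F$ in the standard structure, avoiding $A^{*}$.

Now $A$ and $B$ are embedded, have trivial normal bundles and duals, and have intersection number $\pm g^{j}\in\ZZ[G]$. Surgery on $A$ still gives the same result as surgery on $A^{*}$, namely $U_{0}$, which now includes the last stabilization.

Let $L\subset U^{*}$ be a compact manifold containing all these spheres, obtained by cutting off the standard product ends. Let $L_{A}$ and $L_{B}$ be the results of surgery on $A$ and $B$. Because both spheres have duals, $L$, $L_{A}$ and $L_{B}$ all have fundamental group $G$. The union of the two traces of surgery is a cobordism from $L_{A}$ to $L_{B}$, and both inclusions induce isomorphisms on $\pi_{1}$. It has one 2-handle and one 3-handle, with boundary map $\pm g^{\pm j}$. It is therefore an $s$-cobordism, and by (T1), $L_{A}$ and $L_{B}$ are homeomorphic relative to the boundary.

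Smooth surgery on $B$ in the stabilization of $Y\#(S^{2}\times S^{2})$ thus produces a smooth orbifold homeomorphic to $(X\#mS)/G$. The homeomorphism is the identity outside $L_{B}$. Every boundary component of $L_{B}$ carries its fundamental group, so the homeomorphism preserves holonomy and lifts to an equivariant one. This gives the required smoothing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:existence}]
Near the image of a fixed surface, $X/G$ is a manifold in which that image is locally flat. Take the preimages of normal disc bundles given by (T3), together with linear balls about the isolated fixed points. This gives an invariant tubular neighborhood $\nu$ of $X^{G}$ with a smooth structure in which $G$ acts smoothly. Applying (T2) to $(X\setminus\operatorname{int}\nu)/G$, we find that the $k$-fold free stabilization of $X$ has a smoothing for some $k$. This much is (\cite{Mon24}, Theorem 1.5).

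Free and homologically trivial stabilizations commute. If $k>0$, Proposition \ref{prop:trade} therefore shows that the $(k-1)$-fold free stabilization of some $X\#mS$ has a smoothing. The theorem follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extension}]
We have $\ks(X,\ZZ_{3})=\ks(X)=0$. So some $X\#mS$ has a smoothing, and by its construction we can take it to agree with the given structure on $\del X$. Consider the identity map from this smoothing to the standard $X\#m(S^{2}\times S^{2})$. Its Casson--Sullivan invariant vanishes, since $H_{1}(X;\ZZ_{2})=0$. By (CS1), the two smooth manifolds become diffeomorphic relative to the boundary after further sums with $S^{2}\times S^{2}$. We realize these by further smooth sums with $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonfree}]
The action $[x:y:z]\mapsto[x:y:\zeta z]$ on $\CC P^{2}$ fixes a line and a point. If $X^{G}$ contains a surface, sum with this action at a point of the line. This creates an isolated fixed point and does not change $\ks(X,G)$, so Theorem \ref{theorem:existence} applies. Otherwise apply the theorem to $X$, with $m\geq1$. Then attach $\CC P^{2}$ by its isolated fixed point to a fixed point of the opposite type in the last copy of $S$.
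\end{proof}

\section{Fixed Surfaces and Larger Primes}
\label{sec:limits}

In this section $p$ is any prime.

\subsection{Stabilizing Along a Fixed Surface}
At a point of a fixed surface, the homologically trivial stabilization of \cite{Mon24} is the sum with $S_{0}=\PP^{1}\times\PP^{1}$, where $g(z,w)=(\zeta z,w)$.

\begin{proposition}
\label{prop:surfaces}
If $X\#S_{0}$ is smoothable, then so is $X$.
\end{proposition}

\begin{proof}
Form the sum at a point of $\{0\}\times\PP^{1}$. The sphere $\Sigma=\{\infty\}\times\PP^{1}$ remains a component of the fixed set, with self-intersection zero. In any smooth structure that makes the action smooth, $\Sigma$ is a smooth submanifold with an invariant neighborhood $D^{2}\times S^{2}$. Replacing this neighborhood by $S^{1}\times D^{3}$ gives a smooth action.

By (T3) applied in the quotient, the result is equivariantly homeomorphic to the result of the same surgery on the standard neighborhood of $\Sigma$. That surgery turns $S_{0}$ into a linear $S^{4}$, and so it returns $X$.
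\end{proof}

For example, take a rotation of $S^{4}$ fixing a 2-sphere, and attach copies of the topological manifold $E_{8}\#E_{8}$ along a free orbit. Then $\ks(X,G)=0$, but $X$ has no smooth structure \cite{Don83}. No number of sums with $S_{0}$ makes this action smoothable.

\subsection{Primes at Least Five}
\label{subsec:larger_primes}
For $p\geq5$, trading two points for $p-2$ is no simplification, and the proof of Proposition \ref{prop:reduction} breaks down. We regard Question \ref{question} at isolated fixed points as open for these primes, for the following reason.

Konno--Lin--Mukherjee--Mu\~noz-Ech\'aniz showed that the Seifert circle action on the boundary of a Gompf nucleus $N(n)$ extends smoothly over it (\cite{KLMM24}, Proposition 2.25; see also \cite{Kon26}, proof of Corollary 1.6). One can see this directly. Let the circle act on $B^{4}$ with weights $(2,3)$. A 2-handle can be attached equivariantly along any circle orbit in the boundary, with any framing, since a linear action on $S^{1}\times D^{2}$ extends over $D^{2}\times D^{2}$. Attach one with framing $0$ along a principal orbit, which is a trefoil with orbit framing $6$. Its belt circle is an orbit isotopic to the meridian. Attaching a second handle along it with framing $-n$ produces $N(n)$.

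Restricting to $\ZZ_{p}$ gives smooth homologically trivial extensions over $N(2n)$ for every $p$, contrary to (\cite{Mon24}, Theorem 1.2(1)). That theorem is deduced from Propositions 3.2 and 3.4 of \cite{Mon24}, and the proof of (\cite{Mon24}, Theorem 1.6) rests on the same two propositions. We make no claim about the smoothability of the particular locally linear actions constructed there. None of our arguments depends on those propositions.

\end{document}
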